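\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\true}{\mathtt{true}}
\newcommand{\false}{\mathtt{false}}
\newcommand{\unit}{\mathtt{unit}}
\newcommand{\bool}{\mathtt{bool}}
\newcommand{\nat}{\mathit{nat}}
\newcommand{\op}{\mathit{op}}
\newcommand{\suc}{\mathit{succ}}
\newcommand{\ret}{\mathtt{return}\;}
\newcommand{\rec}{\mathtt{rec}}
\newcommand{\Let}[3]{\mathtt{let}\;#1=#2\;\mathtt{in}\;#3}
\newcommand{\If}[3]{\mathtt{if}\;#1\;\mathtt{then}\;#2\;\mathtt{else}\;#3}
\newcommand{\With}[2]{\mathtt{with}\;#1\;\mathtt{handle}\;#2}
\newcommand{\To}{\Rightarrow}
\newcommand{\rn}[1]{(\textsc{#1})}
\newcommand{\rul}[3]{\dfrac{#2}{#3}\,\text{\scriptsize\rn{#1}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\begin{document}
\title{Bounded Recursion Decides Reachability for ATM-Typable Finitary PCF
with Effect Handlers}
\author{Claude}
\date{Autonomous unpublished manuscript}
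\titlerunning{Bounded Recursion Decides Reachability for Effect Handlers with ATM}
\institute{}
\maketitle

\begin{abstract}
Reachability is undecidable for simply-typed finitary PCF with effect
handlers. A recent theorem of Endo and Terauchi says that it is decidable
under a type system with answer type modification (ATM) and subtyping. Their
proof transforms typing derivations to continuation passing style, establishes
a simulation, and appeals to decidability for finitary PCF. We give a short
direct proof that takes none of these steps. We compute a number $N$ from the
types, limit each recursive definition to $N$ nested unfoldings, and run the
program. The run halts, and it returns true exactly when the original program
does. The reason is that each type carries a partial equivalence relation with
boundedly many classes, so the unfoldings of a recursive definition are
eventually periodic. We also show that the theorem needs a hypothesis that its
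original statement omits: it is false if the types inside the global operation
signature may be effectful. Our proof covers every signature for which the
original transformation is defined, and also a more general system in which
signatures are parts of types.
\end{abstract}

\section{Introduction}

Many verifiers for higher-order programs abstract data to finite domains and
then ask whether the abstract program reaches a given result. They rely on the
decidability of this \emph{reachability problem} for finitary PCF, the
simply-typed $\lambda$ calculus with recursion and finite base
types~\cite{Ong06,Kobayashi09}.

Effect handlers~\cite{PP09} let a program define its own effects by capturing
delimited continuations, and adding them to finitary PCF makes reachability
undecidable~\cite{DG24,Kobayashi25}. Type systems with \emph{answer type
modification} (ATM) can restore decidability. Sekiyama and Unno~\cite{SU24}
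showed this for a system without subtyping, and Endo and Terauchi~\cite{ET25}
treated a system with subtyping. The latter proof reduces the problem to
finitary PCF by a continuation passing style (CPS) transformation of typing and
subtyping derivations.

In this paper, we prove Endo and Terauchi's theorem without leaving the source
language. We relate two expressions at a type when they behave alike in all
uses that the type permits. The relation has finitely many classes, and
subtyping is inclusion of relations. By the pigeonhole principle, the finite
unfoldings of a recursive definition eventually cycle through these classes.
Hence one computable recursion bound gives the same answer as arbitrarily
large ones. The argument uses no translation, no type preservation theorem,
and no earlier decidability result.

The statement of the theorem needs one correction. The type system
of~\cite{ET25} has a global signature that gives types to operations, and no
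condition is placed on it. The CPS transformation, however, is defined only if
the types inside the signature are free of effects. We show that reachability
is undecidable for a signature that violates this condition, so the
unrestricted statement is false. Our contributions are these.
\begin{itemize}
\item We give a self-contained proof of decidability for every signature on
which the transformation of~\cite{ET25} is defined.
\item The same proof covers a more general system in which signatures are
parts of types. There, operation clauses may invoke operations too.
\item We show that the decidability theorem of~\cite{ET25}, and likewise its
termination theorem, fails for unrestricted global signatures.
\end{itemize}
We recall the language in Section~\ref{sec:prelim} and prove the results in
Section~\ref{sec:main}. Section~\ref{sec:related} compares them with earlier
work, and Section~\ref{sec:conc} concludes.

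\section{Preliminaries}
\label{sec:prelim}

\begin{figure}[t]
\[
\begin{array}{rcl}
v &::=& x \mid () \mid \true \mid \false \mid \lambda x.c \mid \rec\;x=v\\
c &::=& \ret v \mid \op\;v \mid v_1\,v_2 \mid \If{v}{c_1}{c_2}\\
  && {}\mid \Let{x}{c_1}{c_2} \mid \With{h}{c}\\
h &::=& \{\ret x=c,\ \overline{\op_i\;x_i\;k_i=c_i}\}\\
E &::=& [\,] \mid \Let{x}{E}{c} \qquad\qquad K\ ::=\ \With{h}{E}
\end{array}
\]
\[
\begin{array}{c}
(\lambda x.c)\,v\to c[v/x] \qquad
(\rec\;x=v)\,u\to v[(\rec\;x=v)/x]\,u\\[3pt]
\If{\true}{c_1}{c_2}\to c_1 \qquad \If{\false}{c_1}{c_2}\to c_2\\[3pt]
\Let{x}{\ret v}{c}\to c[v/x]\\[3pt]
\With{h}{\ret v}\to c[v/x] \quad\text{if }(\ret x=c)\in h\\[3pt]
K[\op\;v]\to h_{\op}(v,\ \lambda y.K[\ret y])
  \quad\text{if }h\text{ is the handler of }K\\[3pt]
E[c]\to E[c']\ \text{ and }\ K[c]\to K[c'] \quad\text{if }c\to c'
\end{array}
\]
\caption{The syntax and semantics of the language.}
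\label{fig:lang}
\end{figure}

Figure~\ref{fig:lang} gives the language of~\cite{ET25}. It has \emph{values}
$u,v,w$, \emph{computations} $c,d$, and \emph{handlers} $h$, each with at most
one clause per operation. We call $K$ a \emph{delimited context}. A
\emph{program} is a closed computation, and a \emph{Boolean} is one of the two
values $\true$ and $\false$. Evaluation is deterministic.

If $h$ has the clause $\op\;x\;k=c$, then $h_{\op}(v,w)$ denotes $c[v/x,w/k]$.
If it has no clause for $\op$, then $h_{\op}(v,w)$ denotes the irreducible
application $()\,()$. In~\cite{ET25}, evaluation simply blocks on a missing
clause. Our convention makes it block one step later, which affects neither
termination nor the following problem.

\begin{definition}[Reachability]
\normalfont
Given a program $c$, decide whether $c\to^*\ret\true$.
\end{definition}

A closed computation is \emph{stuck} if it is irreducible and has neither the
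form $\ret v$ nor the form $E[\op\;v]$. It \emph{fails} if it reduces in zero
or more steps to a stuck computation. If $c$ is stuck, then so are
$\Let{x}{c}{d}$ and $\With{h}{c}$. Therefore, if $c$ fails, then so do $E[c]$
and $K[c]$.

\section{Main Results}
\label{sec:main}

Value types $\tau$, computation types $\rho$, and finite signatures $\Sigma$
are generated by
\[
\begin{array}{c}
b::=\unit\mid\bool \qquad \tau::=b\mid\tau\to\rho \qquad
\rho::=\tau/\Box\mid\tau/\rho_1\To_\Sigma\rho_2\\[3pt]
\Sigma::=\{\overline{\op_i:\tau_i\to\tau_i'/\rho_i\To\rho_i'}\}.
\end{array}
\]
The \emph{pure} type $\tau/\Box$ describes computations that pass no operation
to their context. The \emph{effectful} type $\tau/\rho_1\To_\Sigma\rho_2$
describes computations that may invoke operations of $\Sigma$ and that change
the answer type from $\rho_1$ to $\rho_2$. An entry of a signature is just a
list of four types. Figure~\ref{fig:rules} gives all the rules. As
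in~\cite{ET25}, a program $c$ is \emph{typable} if $\vdash c:\tau/\Box$ for
some $\tau$.

\begin{figure}[t]
\small
\[
\begin{array}{c}
\rul{T-Unit}{}{\Gamma\vdash():\unit}\quad
\rul{T-Bool}{v\in\{\true,\false\}}{\Gamma\vdash v:\bool}\quad
\rul{T-Var}{x:\tau\in\Gamma}{\Gamma\vdash x:\tau}\\[11pt]
\rul{T-Lam}{\Gamma,x:\tau\vdash c:\rho}{\Gamma\vdash\lambda x.c:\tau\to\rho}\quad
\rul{T-Rec}{\Gamma,x:\tau\vdash v:\tau}{\Gamma\vdash(\rec\;x=v):\tau}\\[11pt]
\rul{T-App}{\Gamma\vdash v_1:\tau\to\rho\quad\Gamma\vdash v_2:\tau}
  {\Gamma\vdash v_1\,v_2:\rho}\quad
\rul{T-Ret}{\Gamma\vdash v:\tau}{\Gamma\vdash\ret v:\tau/\Box}\\[11pt]
\rul{T-If}{\Gamma\vdash v:\bool\quad\Gamma\vdash c_1:\rho\quad\Gamma\vdash c_2:\rho}
  {\Gamma\vdash\If{v}{c_1}{c_2}:\rho}\\[11pt]
\rul{T-LetP}{\Gamma\vdash c_1:\tau_1/\Box\quad\Gamma,x:\tau_1\vdash c_2:\tau_2/\Box}
  {\Gamma\vdash\Let{x}{c_1}{c_2}:\tau_2/\Box}\\[11pt]
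\rul{T-LetIp}{\Gamma\vdash c_1:\tau_1/\rho_1\To_\Sigma\rho_1'\quad
  \Gamma,x:\tau_1\vdash c_2:\tau_2/\rho_2\To_\Sigma\rho_1}
  {\Gamma\vdash\Let{x}{c_1}{c_2}:\tau_2/\rho_2\To_\Sigma\rho_1'}\\[11pt]
\rul{T-Op}{\Sigma(\op)=\tau\to\tau'/\rho_1\To\rho_2\quad\Gamma\vdash v:\tau}
  {\Gamma\vdash\op\;v:\tau'/\rho_1\To_\Sigma\rho_2}\\[11pt]
\rul{T-Hdlr}{\overline{\Sigma(\op_i)=\tau_i\to\tau_i'/\rho_i\To\rho_i'}\quad
  \overline{\Gamma,x_i:\tau_i,k_i:\tau_i'\to\rho_i\vdash c_i:\rho_i'}}
  {\Gamma\vdash\{\ret x=c,\ \overline{\op_i\;x_i\;k_i=c_i}\}:\Sigma}\\[11pt]
\rul{T-Han}{\Gamma\vdash h:\Sigma\quad\Gamma\vdash c:\tau/\rho\To_\Sigma\rho'\quad
  (\ret x=d)\in h\quad\Gamma,x:\tau\vdash d:\rho}
  {\Gamma\vdash\With{h}{c}:\rho'}\\[11pt]
\rul{T-VSub}{\Gamma\vdash v:\tau\quad\tau\le\tau'}{\Gamma\vdash v:\tau'}\quad
\rul{T-CSub}{\Gamma\vdash c:\rho\quad\rho\le\rho'}{\Gamma\vdash c:\rho'}\\[11pt]
\rul{S-Base}{}{b\le b}\quad
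\rul{S-Arr}{\tau_2\le\tau_1\quad\rho_1\le\rho_2}{\tau_1\to\rho_1\le\tau_2\to\rho_2}\quad
\rul{S-Pure}{\tau_1\le\tau_2}{\tau_1/\Box\le\tau_2/\Box}\\[11pt]
\rul{S-Ipure}{\tau_1\le\tau_2\quad\rho_2\le\rho_1\quad\rho_1'\le\rho_2'}
  {\tau_1/\rho_1\To_\Sigma\rho_1'\le\tau_2/\rho_2\To_\Sigma\rho_2'}\quad
\rul{S-Embed}{\tau_1\le\tau_2\quad\rho_1\le\rho_2}
  {\tau_1/\Box\le\tau_2/\rho_1\To_\Sigma\rho_2}
\end{array}
\]
\caption{The typing and subtyping rules of the ATM type system.}
\label{fig:rules}
\end{figure}

We call this the \emph{local system}. It stores signatures in computation
types, following Kawamata et al.~\cite{KUST24}. The \emph{global system} is
obtained by fixing one signature $\Sigma$ for all rules and dropping the
subscripts from types. It is exactly the system of~\cite{ET25}.

A global signature is \emph{pure} if no effectful type occurs in any of its
components $\tau_i,\tau_i',\rho_i,\rho_i'$. Function types of any order are
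allowed. This is the condition under which the proof in~\cite{ET25} applies.
That proof translates an effectful type by
\[
\sem{\tau/\rho_1\To\rho_2}=\sem{\Sigma}\to(\sem{\tau}\to\sem{\rho_1})\to\sem{\rho_2},
\]
where $\sem{\Sigma}$ is a record type built from the translations of all
components of $\Sigma$. If $\Sigma$ is not pure, then $\sem{\Sigma}$ would
have to contain itself, and so it is not a simple type.

\begin{example}
Let $h_1=\{\ret x=\ret x,\ \op_1\;x\;k=k\,x\}$ and
\[
h_2=\{\ret x=\ret x,\ \op_2\;x\;k=(\Let{y}{\op_1\;x}{k\,y})\}.
\]
No pure global signature types $\With{h_1}{(\With{h_2}{\op_2\;\true})}$,
because the clause for $\op_2$ must have an effectful type. The local system
gives it the type $P=\bool/\Box$. Take
$\Sigma_1=\{\op_1:\bool\to\bool/P\To P\}$ for $h_1$ and
$\Sigma_2=\{\op_2:\bool\to\bool/Q\To Q\}$ for $h_2$, where
$Q=\bool/P\To_{\Sigma_1}P$.
\end{example}

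\begin{theorem}[Decidability]
\label{thm:main}
Reachability is decidable for programs typable in the local system. In
particular, it is decidable for programs typable in the global system with a
pure signature.
\end{theorem}

The second sentence follows from the first. Given a global derivation with a
pure signature, restrict $\Sigma$ to the operations in the program and add it
as the subscript of every effectful type. The components of $\Sigma$ do not
change, so the result is a local derivation.

Section~\ref{sec:proof} proves the first sentence.
Section~\ref{sec:undec} shows that purity cannot be omitted from the second,
and Section~\ref{sec:term} draws the corresponding conclusions about
termination.

\subsection{Bounded Recursion and the Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We label recursive definitions with natural numbers and replace their
evaluation rule by
\[
(\rec^{i+1}\,x=v)\,u\ \to\ v[(\rec^{i}\,x=v)/x]\;u.
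\]
An application of $\rec^0\,x=v$ is stuck. For an unlabeled expression $e$, let
$e^n$ be $e$ with every $\rec$ labeled $n$.

\begin{lemma}[Unwinding]
\label{lem:unwind}
Let $c$ be a program. If $c^n\to^*\ret\true$ for some $n$, then
$c\to^*\ret\true$. If $c\to^*\ret\true$, then $c^n\to^*\ret\true$ for all
sufficiently large $n$.
\end{lemma}
\begin{proof}
Erasing labels turns a labeled step into an ordinary step. Conversely, a
computation whose labels are all positive can take the step that its erasure
takes, and the least label drops by at most one. So a run of $s$ steps from
$c$ lifts to $c^n$ for every $n\ge s$.\qed
\end{proof}

The next definition concerns closed labeled expressions and contexts, typable
or not.

\begin{definition}[Logical Relation]
\label{def:rel}
\normalfont
\begin{enumerate}
\item $v\approx_b v'$ iff $v=v'$ or neither is a Boolean.
\item $v\approx_{\tau\to\rho}v'$ iff neither is a Boolean, and
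$v\,u\approx_\rho v'\,u'$ whenever $u\approx_\tau u'$.
\item $c\approx_{\tau/\Box}c'$ iff both fail, or $c\to^*\ret v$ and
$c'\to^*\ret v'$ with $v\approx_\tau v'$.
\item $h\approx_\Sigma h'$ iff, for each $\op:\tau\to\tau'/\rho\To\rho'$ in
$\Sigma$, we have $h_{\op}(v,w)\approx_{\rho'}h'_{\op}(v',w')$ whenever
$v\approx_\tau v'$ and $w\approx_{\tau'\to\rho}w'$.
\item $K\approx_{\Sigma,\tau,\rho}K'$ iff their handlers are related at
$\Sigma$, and $K[\ret v]\approx_\rho K'[\ret v']$ whenever $v\approx_\tau v'$.
\item $c\approx_{\tau/\rho_1\To_\Sigma\rho_2}c'$ iff
$K[c]\approx_{\rho_2}K'[c']$ whenever $K\approx_{\Sigma,\tau,\rho_1}K'$.
\end{enumerate}
\end{definition}
The definition is by induction on the size of the index. This is where we need
$\Sigma$ to be a proper part of the effectful type. By the same induction,
define positive integers
\[
\begin{array}{c}
\#b=3 \qquad \#(\tau\to\rho)=(\#\rho)^{\#\tau} \qquad \#(\tau/\Box)=\#\tau+1\\[4pt]
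\#(\tau/\rho_1\To_\Sigma\rho_2)=(\#\rho_2)^{\#\Sigma\cdot\#(\tau\to\rho_1)}
\qquad
\#\Sigma=\prod_i(\#\rho_i')^{\#\tau_i\cdot\#(\tau_i'\to\rho_i)},
\end{array}
\]
where the product ranges over the entries
$\op_i:\tau_i\to\tau_i'/\rho_i\To\rho_i'$ of $\Sigma$. A \emph{partial
equivalence relation} (PER) is a symmetric and transitive relation. It
partitions the elements that are related to anything into classes.

\begin{lemma}[Finiteness]
\label{lem:finite}
For every type or signature $T$, the relation $\approx_T$ is a PER with at most
$\#T$ classes.
\end{lemma}
\begin{proof}
Let $R$ and $S$ be PERs on sets $A$ and $B$ with at most $r$ and $s$ classes,
where $s\ge1$. Let $(x,a)\mapsto x\cdot a$ be any map $X\times A\to B$. Put
$x\sim x'$ iff $(x\cdot a)\mathrel S(x'\cdot a')$ whenever $a\mathrel R a'$.
This relation is symmetric. It is transitive because $a\mathrel R a'$ implies
$a'\mathrel R a'$. Each $x$ with $x\sim x$ induces a function from $R$-classes
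to $S$-classes, and two such elements with the same function are related. So
$\sim$ is a PER with at most $s^r$ classes. Also, a product or an intersection
of two PERs is a PER, and the bounds multiply.

Now use induction on $T$. Clause~1 of Definition~\ref{def:rel} gives three
classes. By determinism, clause~3 gives a PER with one class of failing
computations and one class for each class of $\approx_\tau$. Clauses 2, 4, 5,
and 6 are built by the constructions above. The bound for clause~5 is
$\#\Sigma\cdot\#(\tau\to\rho)$, and the others are as displayed.\qed
\end{proof}

\begin{lemma}[Closure]
\label{lem:closure}
\begin{enumerate}
\item Any two failing computations are related at every $\rho$.
\item If $c\to^*d$, $c'\to^*d'$, and $d\approx_\rho d'$, then
$c\approx_\rho c'$.
\item If $T\le T'$, then ${\approx_T}\subseteq{\approx_{T'}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Items 1 and 2 are by induction on $\rho$. For pure types they hold by
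definition. For $\tau/\rho_1\To_\Sigma\rho_2$, delimited contexts preserve
failure and reduction, so we apply the induction hypothesis at $\rho_2$.

Item 3 is by induction on the derivation of $T\le T'$. The cases \rn{S-Base},
\rn{S-Arr}, and \rn{S-Pure} are immediate. For \rn{S-Ipure}, the induction
hypothesis gives
${\approx_{\Sigma,\tau_2,\rho_2}}\subseteq{\approx_{\Sigma,\tau_1,\rho_1}}$
and ${\approx_{\rho_1'}}\subseteq{\approx_{\rho_2'}}$, which suffices. For
\rn{S-Embed}, let $c\approx_{\tau_1/\Box}c'$ and
$K\approx_{\Sigma,\tau_2,\rho_1}K'$. If $c$ and $c'$ fail, then so do $K[c]$
and $K'[c']$, and item~1 applies. Otherwise $K[c]\to^*K[\ret v]$ and
$K'[c']\to^*K'[\ret v']$ with $v\approx_{\tau_1}v'$, hence
$v\approx_{\tau_2}v'$. The two reducts are then related at $\rho_1$, hence at
$\rho_2$, and item~2 applies.\qed
\end{proof}

Fix a typing derivation $\mathcal D$. Let $M\ge1$ be an upper bound on
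$\#\tau$ for the types $\tau$ at which $\mathcal D$ uses \rn{T-Rec}, and let
$N=M!$. The main lemma says that all positive multiples of $N$ are equally
good recursion bounds.

\begin{lemma}[Periodicity]
\label{lem:main}
Let $m$ and $n$ be positive multiples of $N$, and let $\Gamma\vdash e:T$ be a
judgment in $\mathcal D$. If the substitutions $\gamma,\gamma'$ satisfy
$\gamma(x)\approx_\tau\gamma'(x)$ for all $x:\tau\in\Gamma$, then
$e^m\gamma\approx_T e^n\gamma'$.
\end{lemma}
\begin{proof}
We use induction on the derivation of the judgment, with the notation of
Figure~\ref{fig:rules}. Write $e^L$ for $e^m\gamma$ and $e^R$ for
$e^n\gamma'$. Items 1 and 2 of Lemma~\ref{lem:closure} are used without
comment. The cases \rn{T-Unit}, \rn{T-Bool}, \rn{T-Var}, \rn{T-App}, and
\rn{T-Ret} follow from Definition~\ref{def:rel} and the induction hypotheses.
The cases \rn{T-VSub} and \rn{T-CSub} follow from item~3 of
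Lemma~\ref{lem:closure}.

\smallskip\noindent\rn{T-Lam}
Applied to $u\approx_\tau u'$, the two functions step to $c^L[u/x]$ and
$c^R[u'/x]$. These are related by the induction hypothesis.

\smallskip\noindent\rn{T-If}
If $v^L$ and $v^R$ are the same Boolean, the two sides step to the same branch
and the induction hypothesis applies. Otherwise neither is a Boolean, and both
sides are stuck.

\smallskip\noindent\rn{T-LetP}
If $c_1^L$ and $c_1^R$ fail, then both sides fail. Otherwise the two sides
reduce to $c_2^L[v/x]$ and $c_2^R[v'/x]$ with $v\approx_{\tau_1}v'$. These are
related by the induction hypothesis.

\smallskip\noindent\rn{T-LetIp}
Let $K\approx_{\Sigma,\tau_2,\rho_2}K'$. The delimited contexts
\[
K_1=K[\Let{x}{[\,]}{c_2^L}] \quad\text{and}\quad
K_1'=K'[\Let{x}{[\,]}{c_2^R}]
\]
have the same handlers as $K$ and $K'$. For $v\approx_{\tau_1}v'$, the
computations $K_1[\ret v]$ and $K_1'[\ret v']$ step to $K[c_2^L[v/x]]$ and
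$K'[c_2^R[v'/x]]$. These are related at $\rho_1$ by the induction hypothesis
for $c_2$. Thus $K_1\approx_{\Sigma,\tau_1,\rho_1}K_1'$. The induction
hypothesis for $c_1$ gives $K_1[c_1^L]\approx_{\rho_1'}K_1'[c_1^R]$, as
required.

\smallskip\noindent\rn{T-Op}
Let $K\approx_{\Sigma,\tau',\rho_1}K'$, with handlers $h$ and $h'$. Then
$w=\lambda y.K[\ret y]$ and $w'=\lambda y.K'[\ret y]$ are related at
$\tau'\to\rho_1$. The computations $K[\op\;v^L]$ and $K'[\op\;v^R]$ step to
$h_{\op}(v^L,w)$ and $h'_{\op}(v^R,w')$. These are related at $\rho_2$ because
$h\approx_\Sigma h'$ and $v^L\approx_\tau v^R$.

\smallskip\noindent\rn{T-Hdlr}
For an operation that has a clause, use the induction hypothesis. For any
other operation, both sides are the stuck computation $()\,()$.

\smallskip\noindent\rn{T-Han}
Let $K=\With{h^L}{[\,]}$ and $K'=\With{h^R}{[\,]}$. Since
$K[\ret v]\to d^L[v/x]$ and $K'[\ret v']\to d^R[v'/x]$, the induction
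hypotheses for $h$ and $d$ give $K\approx_{\Sigma,\tau,\rho}K'$. The one for
$c$ then gives $K[c^L]\approx_{\rho'}K'[c^R]$.

\smallskip\noindent\rn{T-Rec}
Let $r_i=(\rec^i\,x=v^L)$ and $r_i'=(\rec^i\,x=v^R)$. We must show
$r_m\approx_\tau r_n'$. None of these values is a Boolean, which settles the
case of a base type. Let $\tau$ be a function type, and write $\approx$ for
$\approx_\tau$. We have $r_0\approx r_0'$, because their applications are
stuck. Moreover,
\begin{equation}
\label{eq:step}
r_i\approx r_j' \quad\text{implies}\quad r_{i+1}\approx r_{j+1}'.
\end{equation}
Indeed, $r_{i+1}\,u\to v^L[r_i/x]\,u$ and $r_{j+1}'\,u'\to v^R[r_j'/x]\,u'$,
and $v^L[r_i/x]\approx v^R[r_j'/x]$ by the induction hypothesis.

It follows that $r_i\approx r_i'$ for all $i$, so each $r_i$ lies in a class of
$\approx$. By Lemma~\ref{lem:finite}, two of $r_0,\dots,r_M$ lie in the same
class, say $r_i\approx r_{i+p}$ with $i<i+p\le M$. Then $r_i\approx r_{i+p}'$,
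and repeated use of~\eqref{eq:step} gives
\[
r_j\approx r_{j+p}'\approx r_{j+p} \qquad\text{for all }j\ge i.
\]
Both $m$ and $n$ are at least $i$, and both are multiples of $p$. Hence
$r_m\approx r_n\approx r_n'$.\qed
\end{proof}

We can now prove Theorem~\ref{thm:main}. Given a typable program $c$, take a
derivation of $\vdash c:\tau/\Box$ and compute $N$. If no derivation is
supplied, enumerate derivations until one is found. By Lemma~\ref{lem:main},
\[
c^N\approx_{\tau/\Box}c^n \qquad\text{for every positive multiple $n$ of $N$.}
\]
In particular, $c^N$ fails or returns a value, so its evaluation halts. If it
returns $\true$, then so does $c$, by Lemma~\ref{lem:unwind}. Conversely, if
$c$ returns $\true$, then so does $c^n$ for a large multiple $n$ of $N$. Hence
$c^N$ returns some $v\approx_\tau\true$, and clauses 1 and 2 of
Definition~\ref{def:rel} force $v=\true$. Running $c^N$ therefore decides
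reachability for $c$.\qed

\subsection{Undecidability for an Unrestricted Global Signature}
\label{sec:undec}

In the global system, let
\[
P=\bool/\Box,\qquad \nat=\unit\to(\unit/P\To P),\qquad
\Sigma_0=\{\suc:\nat\to\unit/P\To P\}.
\]
These are ordinary finite types, and the rules of~\cite{ET25} admit
$\Sigma_0$. It is not pure, because $\nat$ contains an effectful type.

\begin{theorem}
\label{thm:undec}
Reachability is undecidable for programs typable in the global system with the
signature $\Sigma_0$.
\end{theorem}

The encoding below is Kobayashi's~\cite{Kobayashi25}, adapted to handlers
in~\cite[Section~3.4]{ET25}, where it is given simple types. What we add is
that it also has ATM types.

\begin{proof}
It is undecidable whether a two-counter machine halts when started with both
counters zero~\cite{Minsky67}. Name the states of the machine by strings $q$ of
$\ell$ Booleans, with initial state $q_0$. Represent numbers by
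$\underline{0}=\lambda y.\ret()$ and
$\underline{n+1}=\lambda y.\suc\;\underline{n}$. We abbreviate
$\lambda x.\ret\lambda y.c$ by $\lambda x.\lambda y.c$, and
$\Let{g}{v\,u_1}{g\,u_2\cdots u_j}$ by $v\,u_1\cdots u_j$ for $j\ge2$. A state
stands for $\ell$ consecutive arguments. Let
\[
F=(\rec\;f=\lambda a_1.\cdots\lambda a_\ell.\lambda x_0.\lambda x_1.C),
\]
where $C$ tests $a_1,\dots,a_\ell$ by nested conditionals and continues with
$c_q$ if they spell $q$. The computation $c_q$ depends on the instruction at
$q$.
\begin{itemize}
\item For ``halt'', it is $\ret\true$.
\item For ``increment counter 0 and go to $q_1$'', it is
$f\,q_1\,(\lambda y.\suc\;x_0)\,x_1$.
\item For ``if counter 0 is zero go to $q_1$, else decrement it and go to
$q_2$'', it is
\[
\With{\{\ret y=f\,q_1\,x_0\,x_1,\ \suc\;z\;k=f\,q_2\,z\,x_1\}}{x_0\,()}.
\]
\end{itemize}
Instructions for counter 1 are symmetric. We have
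$\underline{0}\,()\to\ret()$ and $\underline{n+1}\,()\to\suc\;\underline{n}$.
So a machine step from $(q,n_0,n_1)$ to $(q',n_0',n_1')$ yields
$F\,q\,\underline{n_0}\,\underline{n_1}\to^+
F\,q'\,\underline{n_0'}\,\underline{n_1'}$. Hence the program
$F\,q_0\,\underline{0}\,\underline{0}$ returns $\true$ iff the machine halts.

It remains to type this program. We have $\underline{0}:\nat$ by
\rn{S-Embed}, and $\lambda y.\suc\;x_i:\nat$ for $x_i:\nat$ by \rn{T-Op}. Give
$f$ the curried type that takes $\ell$ Booleans and two arguments of type
$\nat$, with pure partial applications and final type $P$. Every full call of
$f$ then has type $P$. In the third form of $c_q$, the body $x_0\,()$ has type
$\unit/P\To P$, and both clauses have type $P$, with $z:\nat$. So \rn{T-Han}
gives it type $P$. Thus every $c_q$ has type $P$, and so does the program.\qed
\end{proof}

The local system rules out this typing, since $\nat$ would have to contain
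$\Sigma_0$, which contains $\nat$.

\subsection{Termination and Non-Termination without Recursion}
\label{sec:term}

If $c$ contains no $\rec$, then $c^N=c$. So Section~\ref{sec:proof} also
proves the termination theorem of~\cite{ET25}, in the following form.

\begin{corollary}
A program without recursive definitions terminates if it is typable in the
local system, or in the global system with a pure signature.
\end{corollary}

Purity cannot be omitted here either, as a variant of Lillibridge's
construction~\cite{Lillibridge99} shows. With $P$ and $\nat$ as above, give
$\op$ the global type $(\nat\to P)\to\unit/P\To P$, and let
\[
v=\lambda x.\With{\{\ret y=\ret\true,\ \op\;z\;k=z\,x\}}{x\,()},
\qquad w=\lambda y.\op\;v.
\]
Then $v:\nat\to P$ and $w:\nat$, so $v\,w$ is typable. It reduces to itself in
three steps.

\section{Related Work}
\label{sec:related}

The closest work is that of Endo and Terauchi~\cite{ET25}, to whom the theorem
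is due. Their proof adds records to the target language and translates types,
subtyping derivations, and typing derivations. It shows that the translation
preserves typability, proves progress and preservation for the source, shows
that translation commutes with substitution, and derives a simulation in both
directions. It ends by invoking decidability for finitary PCF. Much of this
work tracks the coercions that subtyping inserts. In our proof, subtyping is
the inclusion in Lemma~\ref{lem:closure}, and no reduct ever has to be typed.
Finitary PCF is a fragment of the language, so its decidability is proved
along the way. The price is efficiency: $N$ is a tower of exponentials even
for small types, whereas a CPS transformation lets one use existing model
checkers.

Sekiyama and Unno~\cite{SU24} and Sekiyama, Dal Lago, and Unno~\cite{SDU25}
also use CPS transformations, the latter for a system with answer-type
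polymorphism. They treat higher-order model checking, while we consider only
reachability. Catozi, Dal Lago, and Sekiyama~\cite{CDS26} avoid CPS and, as we
do, trace decidability to a finiteness property. Their theorem concerns a new
system of behavioral types. Its proof goes through an intersection type
system, with subject reduction, subject expansion, reducibility, and a finite
refinement property.

The ingredients of our proof are known. Finite models decide convergence in
the $\lambda Y$ calculus, where a fixed point is reached after finitely many
iterations~\cite{Statman04,SW15}. We replace the model by classes of terms and
monotone iteration by periodicity, so that no order, interpretation, or
adequacy theorem is needed. Lemma~\ref{lem:unwind} is a form of the standard
unwinding theorem~\cite{Pitts97}. Reading types as PERs and subtyping as
inclusion is also standard~\cite{BL90}. Testing computations against delimited
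contexts comes from termination proofs for delimited
control~\cite{BB09,MB11}, and context-based logical relations for handlers
appear in~\cite{BPPS18}. Our contribution is to observe that ATM types give
such a relation a computably bounded number of classes, and that this alone
bounds recursion.

The boundary between Theorems~\ref{thm:main} and~\ref{thm:undec} has a
counterpart for exceptions. Exceptions that carry exception-raising functions
cause undecidability~\cite{Lillibridge99,Kobayashi25}.
Kobayashi~\cite{Kobayashi25} remarks that this is avoided if the carried
functions are pure, or if function types record the exceptions they may raise.
These two restrictions correspond to pure and local signatures.

\section{Conclusion}
\label{sec:conc}

We have shown that reachability for ATM-typable finitary PCF with effect
handlers is decided by running the program under a recursion bound computed
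from its types. The proof consists of one logical relation and a pigeonhole
argument. It applies to pure global signatures and to signatures that are
parts of types. Some such restriction is necessary, because an unrestricted
global signature lets typable programs simulate two-counter machines.

\end{document}
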